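\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}

\newcommand{\Ro}{{\mathbb R}}
\newcommand{\Co}{{\mathbb C}}
\newcommand{\Po}{{\mathbb P}}
\newcommand{\Eo}{{\mathbb E}}
\newcommand{\Fo}{{\mathbb F}}
\newcommand{\dd}{{\rm d}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newenvironment{proof}
{\par\noindent {\bf Proof}\par\noindent}
{\par\strut\hfill$\square$\par\vskip 0.4cm}

\begin{document}

\title{Optimal escort probabilities and the converse\\
of the generalized Cram\'er--Rao theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Naudts gave a sufficient condition for optimality of the Cram\'er--Rao bound
with escort probabilities. Up to a sign, this condition is shown to be necessary
when there are three or more parameters, whatever the escort family.
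With two parameters it is not necessary. A converse is also proved for equality
in the matrix form of the bound. It holds for smooth models in which the range
of the estimator has dimension at least three, and this threshold is sharp.
\end{abstract}

\section{Introduction}

This paper studies the cases of equality in the lower bound of Cram\'er and Rao
with escort probabilities. For the classical bound the answer is known:
under regularity conditions only exponential families attain it
\cite{W73,J76,MPW89}. In 2004 Naudts \cite{N04} extended the bound to a pair
of families of probability density functions (pdfs), a model $p_\theta$ and an
escort $P_\theta$, with $\theta$ in a domain of $\Ro^n$. He proved that an
estimator $c$ makes the extended bound optimal if there are functions $Z>0$
and $G$ such that
\begin{equation}
\frac{\partial p_\theta}{\partial\theta^k}(x)
=Z(\theta)P_\theta(x)\frac{\partial}{\partial\theta^k}
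\big[G(\theta)-\theta^lc_l(x)\big].
\label{escort}
\end{equation}
His $\phi$-exponential families satisfy this condition. He left open whether it
is necessary. The answer turns out to depend on the number of parameters.

Section 2 recalls the bound and reduces the question to the existence of a
potential for the escort mean of $c$. Section 3 prepares the construction of this
potential. Section 4 contains the main result: for $n\ge3$ condition
(\ref{escort}) is necessary and sufficient on every simply connected domain,
once both signs of $Z$ are allowed. No relation between $P_\theta$ and
$p_\theta$ is assumed, and no regularity of $P_\theta$ in $\theta$.
For $n=2$ there is a counterexample. In Section 5 the condition is integrated.
Away from critical points the model is locally a deformed exponential family,
and the escort is a pointwise function of the model.

Optimality in the sense of \cite{N04} refers to a fixed parametrization.
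Sections 6 and 7 treat the weaker, invariant requirement that the matrix form
of the bound is an equality. Under a smoothness assumption this implies
(\ref{escort}) in suitable parameters, provided that the range of $c$ is at
least three-dimensional, or lies on no quadric. Examples show that curves and
surfaces are true exceptions. Section 8 lists what remains open.

The closest earlier converses are those of Dhadumia and Kumar \cite{DK26} and
of Dhadumia \cite{D26}. They prescribe the escort as a given function of
$p_\theta$, on a support which does not depend on $\theta$, and show that equality
characterizes the corresponding deformed exponential family. With such an escort
$\nabla p_\theta/P_\theta$ is a gradient from the outset, up to a factor
independent of $x$. Here this property has to be proved, and it can fail.
Harsha and Subramanyam \cite{HS18} give the pointwise equality condition for a
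general escort, together with many one-parameter examples. Related inequalities
are due to Bercher \cite{B12}. Deformations which depend on $x$ appear in \cite{N08}.

Two ideas are borrowed from other fields. The first is Ville's way of expressing
integrability by the absence of cycles, known in consumer theory \cite{HR79}.
The second is to study the integrable elements of a linear space of 1-forms
as a projective variety, as done by Pereira and Perrone \cite{PP09}.

\section{Escort pairs and the lower bound}

Let $\mu$ be a $\sigma$-finite measure on $\Omega$, let $D\subset\Ro^n$ be open
and connected, and let $c=(c_1,\dots,c_n)$ be a vector of random variables.
Two families of pdfs $(p_\theta)_{\theta\in D}$ and $(P_\theta)_{\theta\in D}$
are given, with expectations $\Eo_\theta$ and $\Fo_\theta$.
Repeated indices are summed, and $\partial_k=\partial/\partial\theta^k$. Put
\[
a(\theta)=\Fo_\theta c,\qquad X_k=\frac{\partial_kp_\theta}{P_\theta},
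\qquad Y_k=c_k-a_k(\theta),
\]
and
\[
C_{kl}=\Fo_\theta Y_kY_l,\qquad g_{kl}=\Fo_\theta X_kX_l,
\qquad H_{kl}=\partial_l\Eo_\theta c_k .
\]
The following assumptions hold throughout.
\begin{itemize}
\item[(R1)] The map $\theta\mapsto p_\theta$ is continuously differentiable from
$D$ into the space $L^1\big((1+|c|)\mu\big)$.
\item[(R2)] For each $\theta$, the gradient $\nabla p_\theta$ vanishes almost
everywhere on $\{P_\theta=0\}$, and the matrices $C$ and $g$ are finite and invertible.
\end{itemize}
Assumption (R1) allows the support of $p_\theta$ to move with $\theta$.
It justifies differentiation under the integral sign, so that
$\Fo_\theta X_k=0$ and $H_{kl}=\Fo_\theta Y_kX_l$.
The inequality of Cauchy and Schwarz then gives the bound of \cite{N04},
\begin{equation}
(u\cdot Hv)^2\le(u\cdot Cu)\,(v\cdot gv),\qquad u,v\in\Ro^n.
\label{lb}
\end{equation}
In \cite{N04} the matrix $H$ is the Hessian of a scale function.
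That assumption is not needed here.

\begin{definition}
The bound is {\sl optimal} if, for all $\theta$, equality holds in (\ref{lb})
whenever $u=v$. It is {\sl attained} if, for all $\theta$ and all $u\ne0$,
equality holds for some $v\ne0$.
\end{definition}
The first notion is that of \cite{N04}. The second says that
$C=Hg^{-1}H^{\rm T}$. It is invariant under changes of parameters.

\begin{lemma}\label{pointwise}
The bound is attained if and only if $X_l=B^k_l(a_k-c_k)$ with an invertible
matrix $B(\theta)$. In that case $B=-C^{-1}H$.
The bound is optimal if and only if
\begin{equation}
\nabla p_\theta=Z(\theta)P_\theta\,\big(a(\theta)-c\big)
\label{score}
\end{equation}
with $Z(\theta)\ne0$. In that case $Z$ has constant sign.
\end{lemma}

\begin{proof}
For nonzero $u$ and $v$, equality means that $u\cdot Y$ and $v\cdot X$ are
proportional in $L^2(P_\theta\mu)$. Hence the bound is attained exactly when the
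$X_k$ and the $Y_k$ span the same $n$-dimensional space. Taking covariances with
$Y$ gives $H=-CB$. The bound is optimal exactly when, in addition, every vector
is an eigenvector of $B$, that is, when $B$ is a scalar $Z$.
Then the trace of $H=-ZC$ is continuous and has no zeros, so the sign of $Z$ is constant.
\end{proof}

The substitution $\theta\to-\theta$ preserves optimality and reverses the sign
of $Z$. Both signs must therefore be allowed in (\ref{escort}), and one may
assume $Z>0$. Integration of (\ref{escort}) over $\Omega$ gives $\nabla G=a$.
So (\ref{escort}) is the same as (\ref{score}) together with the statement that
$a$ is a gradient.

\section{Cycles and sheets}

In this section $n\ge3$ and (\ref{score}) holds with $Z>0$.
The field $a$ need not be differentiable, so that its curl cannot simply be computed.
It is, however, continuous.

\begin{lemma}\label{continuous}
The function $a$ is continuous on $D$.
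\end{lemma}

\begin{proof}
Fix $\theta_0$. The functions $\partial_kp_{\theta_0}$ are linearly independent.
Hence there are bounded functions $\psi_1,\psi_2$ for which the vectors
$m_j(\theta)=\int\dd\mu\,\psi_j\nabla p_\theta$ are linearly independent at
$\theta_0$. From (\ref{score}) one obtains
\[
a(\theta)\wedge m_j(\theta)=\int\dd\mu\,\psi_j\,c\wedge\nabla p_\theta,\qquad j=1,2.
\]
By (R1) the $m_j$ and the right-hand sides are continuous.
Near $\theta_0$ the linear map $z\mapsto(z\wedge m_1,z\wedge m_2)$ is injective.
Hence $a$ is continuous at $\theta_0$.
\end{proof}

Let $S_\theta\subset\Ro^n$ be the support of the distribution of $c$ under
$P_\theta$. Given $z\in\Ro^n$, call a polygonal path in $D$ {\sl $z$-ascending}
if it has at least one edge and $(a(\theta)-z)\cdot\dot\theta>0$ holds on each
edge, end points included.

\begin{lemma}\label{cycle}
If $z\in S_{\theta_1}$ then no closed $z$-ascending path passes through $\theta_1$.
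\end{lemma}

\begin{proof}
By compactness such a path would be $z'$-ascending for all $z'$ in an open ball
$A$ around $z$. The function $q(\theta)=\int_{\{c\in A\}}\dd\mu\,p_\theta$ is of
class $C^1$. Its derivative along the path is
\[
Z(\theta)\int_{\{c\in A\}}\dd\mu\,P_\theta\,\big(a(\theta)-c\big)\cdot\dot\theta\ \ge\ 0 .
\]
At $\theta_1$ this is strictly positive, because $z\in S_{\theta_1}$.
So $q$ cannot return to its initial value.
\end{proof}

Now fix a point of $D$ and take it as the origin. Because $C$ is invertible,
$S_0-a(0)$ spans $\Ro^n$. Equation (\ref{score}) is preserved when a constant
is added to $c$, and when $\theta$ and $c$ undergo dual linear transformations.
One may therefore assume that $a(0)=0$ and that $-e_1,-e_2,-e_3$ belong to $S_0$,
where the $e_i$ are the standard basis vectors.

Put $\kappa=1/(8\sqrt n)$. For $i=1,2,3$ let $A_i$ be the open ball of radius
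$\kappa/4$ around $-e_i$. The integral $\int_{\{c\in A_i\}}\dd\mu\,\partial_ip_\theta$
is continuous in $\theta$ and positive at $0$. Hence there is a cube
$Q=(-r,r)^n\subset D$ such that
\begin{equation}
|a(\theta)|<\kappa/4\quad\text{and}\quad S_\theta\cap A_i\ne\emptyset
\qquad\text{for }\theta\in Q,\ i=1,2,3.
\label{cube}
\end{equation}
Let $Q'=(-r/4,r/4)^n$. When $i$ is given, $\hat\theta$ denotes $\theta$
with its $i$-th coordinate removed.

\begin{definition}
A {\sl sheet of type $i$} is a graph
$\Sigma=\{\theta\in Q:\theta^i=h(\hat\theta)\}$, together with a vector $z_\Sigma$,
with the following properties. The function $h:(-r,r)^{n-1}\to[-r/2,r/2]$ is
$\kappa$-Lipschitz. For any $\xi,\eta\in\Sigma$ there is a point $\zeta$ of the
segment $[\xi,\eta]$ such that
\begin{equation}
z_\Sigma\cdot(\eta-\xi)=a(\zeta)\cdot(\eta-\xi).
\label{mean}
\end{equation}
\end{definition}

\begin{lemma}\label{sheet}
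Each point $\theta_1\in Q'$ lies on a sheet of type $i$, for $i=1,2,3$.
\end{lemma}

\begin{proof}
Choose $z\in S_{\theta_1}\cap A_i$. Let $U$ be the set of end points of
$z$-ascending paths in $Q$ which start at $\theta_1$. It is open, because the last
vertex can be moved slightly. By Lemma \ref{cycle} it does not contain $\theta_1$.

By (\ref{cube}) one has $|a-z-e_i|<\kappa/2$ on $Q$. Hence every segment in $Q$
with direction in the cone $K=\{v:v^i>\kappa|\hat v|\}$ is $z$-ascending. It follows that
\[
Q\cap(\theta_1+K)\subset U,\qquad Q\cap(U+K)\subset U,\qquad
U\cap(\theta_1-K)=\emptyset .
\]
Note that $\kappa|\hat\theta-\hat\theta_1|<r/4$ on $Q$. The three relations therefore
show that $U=\{\theta\in Q:\theta^i>h(\hat\theta)\}$, where $h$ is $\kappa$-Lipschitz,
$h(\hat\theta_1)=\theta_1^i$ and $|h|\le r/2$.

Let $\Sigma$ be the graph of $h$, put $z_\Sigma=z$, and take distinct
$\xi,\eta\in\Sigma$. Suppose that the segment from $\xi$ to $\eta$ is
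$z$-ascending. Then so is the segment from $\xi+te_i\in U$ to $\eta$, for small
$t>0$. This gives $\eta\in U$, which is false. In the same way the segment from
$\eta$ to $\xi$ is not $z$-ascending. So $(a(\zeta)-z)\cdot(\eta-\xi)$ vanishes
somewhere on the segment.
\end{proof}

\begin{lemma}\label{meet}
Three sheets of different types have a common point. If $\Sigma$ and $\Sigma'$
have different types $i$ and $j$, then $\Sigma\cap\Sigma'$ is a Lipschitz graph over
the cube $(-r,r)^{n-2}$ of the other coordinates, and
$(z_\Sigma-z_{\Sigma'})\cdot\theta$ is constant on it.
\end{lemma}

\begin{proof}
Fix the coordinates other than $\theta^i,\theta^j$. The two graph functions define
a contraction of $[-r/2,r/2]^2$. Its fixed point is a Lipschitz function of the
fixed coordinates. This describes $\Sigma\cap\Sigma'$. Three graph functions define
a contraction of $[-r/2,r/2]^3$, which gives the common point.

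For $\xi,\eta\in\Sigma\cap\Sigma'$, equation (\ref{mean}) and the continuity of $a$ give
\[
(z_\Sigma-z_{\Sigma'})\cdot(\eta-\xi)=\big(a(\zeta)-a(\zeta')\big)\cdot(\eta-\xi)
=o(|\eta-\xi|)\quad\text{as }\eta\to\xi .
\]
Hence $(z_\Sigma-z_{\Sigma'})\cdot\theta$, as a function of the other $n-2$
coordinates, has derivative zero at every point of the cube.
\end{proof}

\section{Necessity of the escort condition}

\begin{theorem}\label{main}
Let $n\ge3$ and let $D$ be simply connected. The bound (\ref{lb}) is optimal if and
only if there are a function $G$ of class $C^1$ and a function $Z$ without zeros
such that (\ref{escort}) holds for all $k$, all $\theta\in D$ and almost all $x$.
In that case $Z$ has constant sign and $\Fo_\theta c=\nabla G(\theta)$.
\end{theorem}

\begin{proof}
Sufficiency is the result of \cite{N04}, and follows from Lemma \ref{pointwise}.
For necessity, assume (\ref{score}) with $Z>0$. A continuous field on a simply
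connected domain is a gradient if it is one locally. So it suffices to find $G$
with $\nabla G=a$ on the cube $Q'$ of the previous section.

Fix one sheet $\Lambda$ of type 3. To each sheet $\Sigma$ of type 1 or 2 attach
the affine function
\[
\ell_\Sigma(\theta)=z_\Sigma\cdot\theta+k_\Sigma ,
\]
with the constant $k_\Sigma$ chosen so that $\ell_\Sigma(\theta)=z_\Lambda\cdot\theta$
on $\Sigma\cap\Lambda$. This is possible by Lemma \ref{meet}.
Let $\Sigma$ have type 1 and $\Sigma'$ type 2. By the same lemma,
$\ell_\Sigma-\ell_{\Sigma'}$ is constant on $\Sigma\cap\Sigma'$, and it vanishes at a
point of $\Sigma\cap\Sigma'\cap\Lambda$. Hence
\begin{equation}
\ell_\Sigma=\ell_{\Sigma'}\quad\text{on }\Sigma\cap\Sigma'.
\label{agree}
\end{equation}
By Lemma \ref{sheet}, sheets of both types pass through each $\theta\in Q'$.
By (\ref{agree}) the value $\ell_\Sigma(\theta)$ is the same for all of them.
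Call it $G(\theta)$.

Take $\theta,\eta\in Q'$, a sheet $\Sigma$ of type 1 through $\theta$, and a sheet
$\Sigma'$ of type 2 through $\eta$. Let $\xi$ be the point of $\Sigma\cap\Sigma'$
with $\xi^k=\theta^k$ for $k\ge3$. The Lipschitz conditions give
\[
|\xi-\theta|\le\kappa|\xi-\theta|+\kappa|\xi-\eta|+|\eta-\theta| ,
\]
so that $|\xi-\theta|\le2|\eta-\theta|$. Using (\ref{agree}) at $\xi$, and then
(\ref{mean}), one finds
\begin{align*}
G(\eta)-G(\theta)&=z_{\Sigma'}\cdot(\eta-\xi)+z_\Sigma\cdot(\xi-\theta)\\
&=a(\zeta')\cdot(\eta-\xi)+a(\zeta)\cdot(\xi-\theta),
\end{align*}
with $\zeta$ and $\zeta'$ within distance $2|\eta-\theta|$ of $\theta$.
As $\eta\to\theta$ this equals $a(\theta)\cdot(\eta-\theta)+o(|\eta-\theta|)$.
Hence $\nabla G=a$, and $G$ is of class $C^1$ by Lemma \ref{continuous}.
\end{proof}

For $n=1$ the same conclusion follows from Lemma \ref{pointwise} whenever $a$ is
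continuous, since $a$ then has a primitive. The next two examples show that
neither hypothesis of the theorem can be dropped.

\paragraph{Example 1}
Identify $\Ro^2$ with $\Co$. Let $\Omega$ be the unit circle with normalized arc
length, and let $D$ be the open unit disk. Put
\[
p_\theta(x)=1+\frac12\arg(1-\theta\bar x),\qquad
P_\theta(x)=\frac{1-|\theta|^2}{|x-\theta|^2},\qquad c(x)=ix .
\]
The argument lies in $(-\pi/2,\pi/2)$ and has mean zero, so $p_\theta$ is a pdf.
The power series of the logarithm gives $\Eo_\theta c=-\theta/4$. Hence $c$ is an
estimator in the sense of \cite{N04}, with scale function $-|\theta|^2/8$.
The escort is the Poisson kernel, so $a(\theta)=i\theta$. One calculates
\[
\nabla p_\theta(x)=\frac{i(\theta-x)}{2|\theta-x|^2}
=\frac{1}{2(1-|\theta|^2)}\,P_\theta(x)\big(a(\theta)-c(x)\big).
\]
This is (\ref{score}), so the bound is optimal. But the field $i\theta$ has
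curl $2$. Therefore (\ref{escort}) fails on every open subset of $D$.

\paragraph{Example 2}
Let $n\ge3$ and $\Omega=\{0,\dots,n\}$, with counting measure. Take the $c(x)$
affinely independent, with sum zero. Choose a small circle around the origin on
which no $\theta\cdot c(x)$ is constant. Let $D$ be a thin tube around it, and cut
the tube along a cross-section. For each $x$ choose an arc of the circle, away from
the cut, on which $\theta\cdot c(x)$ is strictly monotone. For small $|s|$ let
$\chi_x(\theta,s)$ be a smooth function which is $0$ before this arc, is $1$ after it,
and along it depends only on $s-\theta\cdot c(x)$. For small $\epsilon>0$ the equation
$(n+1)s=\epsilon\sum_x\chi_x(\theta,s)$ has a smooth solution $s=G(\theta)$. Put
\[
p_\theta(x)=\frac1{n+1}+G(\theta)-\theta\cdot c(x)-\epsilon\chi_x\big(\theta,G(\theta)\big).
\]
Then (\ref{escort}) holds on the cut tube, with $ZP_\theta(x)=1-\epsilon\,\partial_s\chi_x>0$.
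The function $G$ equals $0$ on one side of the cut and $\epsilon$ on the other,
while $p_\theta$ and $P_\theta$ extend smoothly across it.
So the bound is optimal on $D$, but $a$ has no potential on $D$.

\section{The generalized exponential family}

Condition (\ref{escort}) says that $p_\theta(x)$ does not vary along the level sets of
\[
y_x(\theta)=G(\theta)-\theta\cdot c(x).
\]
The critical points of $y_x$ are those where $a(\theta)=c(x)$.
Away from them the condition can be integrated.

\begin{theorem}\label{structure}
Let (\ref{escort}) hold with $Z>0$ and $G$ of class $C^1$. Fix $\theta_0\in D$ and
$\delta>0$, and let $\Omega_\delta=\{x:|c(x)-a(\theta_0)|\ge\delta\}$.
There are a neighbourhood $U$ of $\theta_0$ and non-decreasing absolutely continuous
functions $f_x$ such that, for every $\theta\in U$ and almost all $x\in\Omega_\delta$,
\begin{equation}
p_\theta(x)=f_x\big(G(\theta)-\theta\cdot c(x)\big).
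\label{family}
\end{equation}
Moreover, $Z(\theta)P_\theta(x)=f_x'\big(y_x(\theta)\big)$ for almost all
$\theta\in U$ and almost all $x\in\Omega_\delta$.
\end{theorem}

\begin{proof}
Choose jointly measurable versions of $p_\theta(x)$ and $\nabla p_\theta(x)$.
Test against a countable dense set of test functions on $D$ and apply Fubini's
theorem. This shows that, for almost all $x$, the function $\theta\mapsto p_\theta(x)$
is in $W^{1,1}_{\rm loc}$, with weak gradient $\nabla p_\theta(x)$.
By (\ref{escort}) this gradient is a non-negative multiple of $\nabla y_x$.

Take $\theta_0=0$ and $G(0)=0$. Choose $R$ so that the closed ball of radius $R$
lies in $D$ and $|a-a(0)|\le\delta/4$ on it. For $x\in\Omega_\delta$ write
$a(0)-c(x)=me$, with $m\ge\delta$ and $|e|=1$, and put
\[
\Phi(\theta)=\theta+\frac{G(\theta)-a(0)\cdot\theta}{m}\,e .
\]
Then $m\,e\cdot\Phi=y_x$, and the derivative of $\Phi$ is within $1/4$ of the identity.
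So $\Phi$ is a $C^1$-diffeomorphism from the ball of radius $R$ onto a set containing
the ball of radius $3R/4$. It maps the ball $U$ of radius $R/2$ into the ball of
radius $5R/8$. In the coordinates $\Phi$, the weak gradient of $p_\theta(x)$ is a
non-negative multiple of $e$. On the ball of radius $3R/4$ the function therefore
coincides almost everywhere with a non-decreasing, locally absolutely continuous
function of $e\cdot\Phi$. This defines $f_x$. The formula for $f_x'$ follows by
comparison with (\ref{escort}).

The function $f_x(y_x(\theta))$ is jointly measurable, being the limit of the averages
of $p_\theta(x)$ over small balls in $\theta$. Hence (\ref{family}) holds for almost all
$\theta$ and almost all $x$. It extends to every $\theta\in U$, because the left-hand
side is continuous in $L^1(\mu)$ and the right-hand side is continuous pointwise.
\end{proof}

Put $\phi_x=f_x'\circ f_x^{-1}$ at the values which $f_x$ takes only once, and
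$\phi_x=0$ elsewhere. Then, almost everywhere on $U\times\Omega_\delta$,
\[
P_\theta(x)=\frac{\phi_x\big(p_\theta(x)\big)}{Z(\theta)} .
\]
For $n\ge3$, optimality thus forces the relation between model and escort which is
put in by hand in \cite{N04,DK26}, except that $\phi$ may depend on $x$ and need not
be monotone. This freedom has to be allowed. By the chain rule, every sufficiently
regular family (\ref{family}) satisfies (\ref{escort}); see also \cite{N08}.

In the following case the characterization is global. It covers, for instance,
all estimators with values in $\{-1,1\}^n$.

\begin{corollary}
Let $\Omega$ be finite, with counting measure, and let $D=\Ro^n$ with $n\ge3$.
Assume that each $c(x)$ is a vertex of the convex hull of $c(\Omega)$.
The bound is optimal if and only if, possibly after $\theta\to-\theta$, one has
(\ref{family}) and $Z(\theta)P_\theta(x)=f_x'(y_x(\theta))$ for all $\theta$ and $x$,
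with $Z>0$ and with $G$ and $f_x$ of class $C^1$.
\end{corollary}

\begin{proof}
Sufficiency is the chain rule. For necessity take $G$ from Theorem \ref{main}.
The point $a(\theta)$ lies in the interior of the convex hull, because $C$ is invertible.
Since $c(x)$ is a vertex, there is an open convex cone $K$ such that
$v\cdot\nabla y_x=v\cdot(a-c(x))>0$ everywhere, for all $v\in K$. Fix $v\in K$.
Any line parallel to $v$ meets both $\theta+K$ and $\theta-K$. So it crosses the level
set of $y_x$ through $\theta$ exactly once. This level set is therefore a $C^1$ graph
over $v^\perp$, and is connected. By (\ref{escort}), $p_\theta(x)$ is constant on it.
This defines $f_x$, and differentiation along $v$ gives $f_x'(y_x)=ZP_\theta(x)$.
\end{proof}

\section{Rigid supports}

When the bound is only attained, the scalar $Z$ is replaced by a matrix $B$.
The conclusion then depends on the shape of the support $S_\theta$.
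This section contains the algebra that is needed.

\begin{definition}
A set $S\subset\Ro^n$ is {\sl rigid at} $a\in\Ro^n$ if, for every affine map
$T:\Ro^n\to\bigwedge^2\Ro^n$, the identity $(z-a)\wedge T(z)=0$ holds for all
$z\in\Ro^n$ as soon as it holds for all $z\in S$.
\end{definition}

\begin{lemma}\label{koszul}
Let $n\ge3$. If $T$ is affine and $w\wedge T(w)=0$ for all $w\in\Ro^n$, then
$T(w)=\lambda\wedge w$ for a unique vector $\lambda$.
\end{lemma}

\begin{proof}
The terms of degree one give $w\wedge T(0)=0$ for all $w$, so $T(0)=0$.
Next, $T(e_i)=\lambda_i\wedge e_i$ for some $\lambda_i$. Polarization gives
$(\lambda_i-\lambda_j)\wedge e_i\wedge e_j=0$. So the $k$-th component of $\lambda_i$
is the same for all $i\ne k$. Take it as the $k$-th component of $\lambda$.
Uniqueness is clear.
\end{proof}

\begin{lemma}\label{pencil}
Let $\pi,M:\Co^{m+1}\to\Co^m$ be linear, $m\ge2$, with $\pi$ onto. Let $o\in\Po^m$ be
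the kernel of $\pi$. Let $V\subset\Po^m$ be an irreducible projective variety, not
contained in a hyperplane, on which $\pi v\wedge Mv=0$.
Then $M$ is a multiple of $\pi$, or $V$ is a curve through $o$.
\end{lemma}

\begin{proof}
On $V\setminus\{o\}$ one has $Mv=s(v)\,\pi v$ with a regular function $s$.
If $s$ is constant then $M=s\pi$, because $V\setminus\{o\}$ spans.
Otherwise $s$ takes all but finitely many complex values.
For all but finitely many $t$ the map $M-t\pi$ is onto, so that its kernel is a single
point $o_t$. Hence $s$ is injective on a dense open subset, and $V$ is a curve.
It contains $o_t$ for large $|t|$, and $o_t\to o$ as $t\to\infty$.
\end{proof}

The next proposition is of the same kind as Green's $K_{p,1}$ theorem \cite{G84} and
the results of \cite{PP09}. A direct proof is given. It uses Bertini's theorem in the
following form \cite[Th\'eor\`eme 6.3]{J83}: if a morphism from an irreducible complex
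variety to a projective space has an image of dimension at least two, then the inverse
image of a general hyperplane is reduced and irreducible.

\begin{proposition}\label{rigid}
Let $n\ge3$. The set $S$ is rigid at $a$ in each of the following cases.
\begin{itemize}
\item[(i)] No nonzero polynomial of degree at most two vanishes on $S\cup\{a\}$.
\item[(ii)] The Zariski closure of $S$ in $\Co^n$ contains an irreducible variety $V$
of dimension at least three which lies in no affine hyperplane.
\item[(iii)] The same holds with $V$ of dimension two, and $a\notin V$.
\end{itemize}
\end{proposition}

\begin{proof}
Case (i) is immediate, since the components of $(z-a)\wedge T(z)$ are such polynomials.

In the other cases take $a=0$. Use homogeneous coordinates $v=(t,w)\in\Co\oplus\Co^n$,
put $\pi v=w$, and extend $T$ to a linear map of $v$. Then $a$ is the kernel $o$ of $\pi$.
Replace $V$ by its projective closure. The 3-vector $R(v)=w\wedge Tv$ vanishes on $V$.

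The image of $V\setminus\{o\}$ under $\pi$ has dimension at least two in $\Po^{n-1}$.
Indeed, the projection lowers the dimension by at most one, and it is finite if
$o\notin V$. Let $\nu$ be a general linear form on $\Co^n$, and let $L$ be the hyperplane
$\nu(w)=0$ of $\Po^n$. By Bertini's theorem $V\cap L$ is reduced and irreducible outside
$o$. It has no isolated points, so it is irreducible, of dimension $\dim V-1$.

The set $V\cap L$ spans $L$. To see this, let a linear form $\ell$ vanish on it.
By reducedness $\ell/\nu$ is regular on $V\setminus\{o\}$. Because $\dim V\ge2$, it
extends to a regular function on the normalization of $V$, and is therefore constant.
So $\ell$ is a multiple of $\nu$.

Let $\iota_\nu$ denote contraction with $\nu$. Both $\pi$ and $M=\iota_\nu T$ map
$\Co\oplus\ker\nu$ to $\ker\nu$, and on this space
\[
\iota_\nu R(v)=-\pi v\wedge Mv .
\]
By hypothesis $V\cap L$ is not a curve through $o$. Lemma \ref{pencil}, applied in $L$,
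shows that $\iota_\nu R(v)=0$ whenever $\nu(w)=0$. By continuity this holds for all $\nu$.
For $w\ne0$, a 3-vector which is annihilated by every $\nu$ with $\nu(w)=0$ belongs to
$\bigwedge^3(\Co w)=0$. Hence $R$ vanishes identically.
\end{proof}

\section{Change of parameters}

Assume that the bound is attained. Introduce the 1-forms
\[
\beta^k=B^k_l\,\dd\theta^l,\qquad \alpha=a_k\beta^k,\qquad
\omega(z)=\alpha-z_k\beta^k\quad(z\in\Ro^n).
\]
The $\beta^k$ are a basis at each point of $D$, and Lemma \ref{pointwise} reads
\begin{equation}
\dd p_\theta=P_\theta\,\omega(c).
\label{form}
\end{equation}
Here and below, $\dd$ acts on $\theta$ only.

\begin{theorem}\label{invariant}
Let $n\ge3$ and let the bound be attained. Assume that $a$, $C$ and $H$ are of class
$C^1$, and that $S_\theta$ is rigid at $a(\theta)$ for a dense set of $\theta$.
Then near each point of $D$ there is a $C^2$ change of parameters after which
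(\ref{escort}) holds, with $Z>0$. In particular, Theorem \ref{structure} applies in
the new parameters.
\end{theorem}

\begin{proof}
The forms $\alpha$ and $\beta^k$ are of class $C^1$, because $B=-C^{-1}H$.
Let $\psi$ be a bounded function on $\Omega$, and put
$q_0=\int\dd\mu\,\psi p_\theta$ and $q_k=\int\dd\mu\,\psi c_kp_\theta$.
These are $C^1$ functions. From $\dd p_\theta\wedge\omega(c)=0$ one obtains
\[
\dd q_0\wedge\alpha-\dd q_k\wedge\beta^k=0 .
\]
Take the exterior derivative in the sense of distributions. This gives
$\dd q_0\wedge\dd\alpha-\dd q_k\wedge\dd\beta^k=0$, which holds at every point by
continuity. In view of (\ref{form}) it says that
\[
\int\dd\mu\,\psi P_\theta\;\omega(c)\wedge\dd\omega(c)=0 .
\]
Since $\psi$ is arbitrary, $\omega(z)\wedge\dd\omega(z)$ vanishes at $\theta$ for all
$z\in S_\theta$.

In the basis $\beta^k$ the form $\omega(z)$ has components $a-z$, and $\dd\omega(z)$ is
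affine in $z$. By rigidity $\omega(z)\wedge\dd\omega(z)=0$ for all $z$, on a dense set of
$\theta$, and hence everywhere. Lemma \ref{koszul} gives a continuous 1-form $\lambda$,
independent of $z$, such that
\begin{equation}
\dd\omega(z)=\lambda\wedge\omega(z).
\label{lambda}
\end{equation}
The rest is the classical construction of a common integrating factor.
Differentiation of $\dd\beta^k=\lambda\wedge\beta^k$ yields $\dd\lambda\wedge\beta^k=0$.
Here $\dd\lambda$ is a distribution of order at most one, so that it can be multiplied
by $C^1$ functions. Multiplication by $B^{-1}$ gives $\dd\lambda\wedge\dd\theta^l=0$ for
all $l$. Since $n\ge3$, this implies $\dd\lambda=0$.

Locally $\lambda=\dd\log Z$, with $Z>0$ of class $C^1$. By (\ref{lambda}) the forms
$\beta^k/Z$ and $\alpha/Z$ are closed. Write them as $\dd\tau^k$ and $\dd G$.
The $\tau^k$ are local coordinates of class $C^2$, and (\ref{form}) becomes
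$\dd p_\theta=ZP_\theta\,\dd(G-\tau^kc_k)$.
\end{proof}

\begin{corollary}\label{analytic}
Let $\mu$ be Lebesgue measure on a connected open subset of $\Ro^d$.
The rigidity hypothesis of Theorem \ref{invariant} holds for every escort family in the
following two cases.
\begin{itemize}
\item[(a)] The map $c$ is real analytic, and its Jacobian has rank at least three somewhere.
\item[(b)] One has $d\ge2$, and $c$ consists of the monomials $x_i$ and $x_ix_j$, $i\le j$.
\end{itemize}
\end{corollary}

\begin{proof}
An analytic function which vanishes on a set of positive measure vanishes identically.
So the Zariski closure $V$ of $S_\theta$ is that of $c(\Omega)$. It is irreducible,
because the analytic functions on $\Omega$ form an integral domain. It lies in no
hyperplane, because $C$ is invertible. In case (a) its dimension is at least three.
In case (b) its dimension is $d$, and $a\notin V$ because
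$\Fo_\theta x_1^2>(\Fo_\theta x_1)^2$. Proposition \ref{rigid} applies.
\end{proof}

Three examples show the limits of these results. In each of them the bound is attained
and all data are smooth and positive. Nevertheless (\ref{escort}) fails on every open
set, for every $C^2$ change of parameters and for \emph{every} choice of the escort family.

The following test is used. In each example the Zariski closure $V$ of $S_\theta$ is
irreducible and is not a curve through $a(\theta)$. Suppose that (\ref{escort}) holds with
an escort $P'_\theta$ and parameters $\tau$, and put $\omega'(z)=Z\,\dd(G-\tau^kz_k)$.
Then $P'_\theta\,\omega'(c)=P_\theta\,\omega(c)$, so $\omega\wedge\omega'=0$ on $V$.
By Lemma \ref{pencil}, $\omega'$ is a multiple of $\omega$. Normalization then gives
$P'_\theta=P_\theta$ and $\omega'=\omega$. Hence $Z$ is of class $C^1$, and (\ref{lambda})
holds with $\lambda=\dd Z/Z$. Together with (\ref{form}) this gives
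\begin{equation}
\big(\lambda+\dd\log P_\theta(x)\big)\wedge\dd p_\theta(x)=0\qquad\text{for all }x,
\label{test}
\end{equation}
with $\lambda$ independent of $x$. Factors of $P_\theta$ which do not depend on $x$
can be absorbed in $\lambda$. It remains to show that (\ref{test}) has no solution.

\paragraph{Example 1 continued}
Here $V$ is a conic, and $a(\theta)\notin V$ because $|\theta|<1$. The kernel of
$\dd p_\theta(x)$ is spanned by $e=(\theta-x)/|\theta-x|$. So (\ref{test}) requires
$\lambda(e)=2/|\theta-x|>0$. When $x$ goes around the circle, $e$ runs through all unit
vectors. A linear form cannot be positive on all of them.

\paragraph{Example 3}
Let $n\ge2$, let $\Omega=[0,1]$ with Lebesgue measure, and let $c(x)=(x,\dots,x^n)$.
Then $V$ is a curve, and $a\notin V$ because $a_2>a_1^2$. Put
\[
p_\theta(x)=\sum_{j=0}^{n-2}t_jx^j+\frac{r}{x+b},\qquad
P_\theta(x)\propto\frac1{(x+b)^2}.
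\]
The coefficient $t_0$ is fixed by normalization. The parameter
$\theta=(t_1,\dots,t_{n-2},r,b)$ ranges over a connected open set on which $r$, $b$ and
$p_\theta$ are positive. The $n$ components of $q(x)=(x+b)^2\,\dd p_\theta(x)$ are linearly
independent polynomials of degree at most $n$, with escort mean zero.
By Lemma \ref{pointwise} the bound is attained.

Condition (\ref{test}) reads $\big((x+b)\lambda-2\,\dd b\big)\wedge q(x)=0$.
It confines $q(x)$ to the span of $\lambda$ and $\dd b$. But the values of $q$ span a space
of dimension $n$. So $n=2$, the forms $\lambda$ and $\dd b$ are independent, and
\[
q(x)=\rho(x)\big((x+b)\lambda-2\,\dd b\big)
\]
with a polynomial $\rho$ of degree at most one. From $\Fo_\theta q=0$ one obtains
$\Fo_\theta\rho=\Fo_\theta x\rho=0$. Hence $\Fo_\theta\rho^2=0$ and $q=0$, a contradiction.

\paragraph{Example 4}
Let $\Omega=\{(x_1,x_2):1\le|x_1|,|x_2|\le2\}$ with normalized Lebesgue measure, and let
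$c=(x_1,x_2,x_1x_2)$. Then $V$ is the surface $z_3=z_1z_2$.
For $\theta=(b_1,b_2,t)$ in $(-1/4,1/4)^3$ put
\[
p_\theta=1+{\rm sgn}(x_1x_2)\Big[t-\log\Big(1-\frac{b_1}{x_1}\Big)
+\log\Big(1-\frac{b_2}{x_2}\Big)\Big].
\]
This is positive. It is normalized because ${\rm sgn}\,x_1$ and ${\rm sgn}\,x_2$ have mean zero.
Let $s_i=1/(x_i-b_i)$ and $P_\theta\propto|s_1s_2|$. Up to a factor independent of $x$,
the form $\dd p_\theta/P_\theta$ equals
\[
(x_1-b_1)(x_2-b_2)\,\dd t+(x_2-b_2)\,\dd b_1-(x_1-b_1)\,\dd b_2 .
\]
Its components are affine in $c$ and have escort mean zero. So the bound is attained, and
$a=(b_1,b_2,b_1b_2)$ lies on $V$. Condition (\ref{test}) reads
\[
(\lambda+s_1\,\dd b_1+s_2\,\dd b_2)\wedge(\dd t+s_1\,\dd b_1-s_2\,\dd b_2)=0
\]
for all $(s_1,s_2)$ in an open set. This is impossible, since the coefficient of $s_1s_2$
is $-2\,\dd b_1\wedge\dd b_2$.

\medskip
In Examples 3 and 4 the matrix $H$ is invertible. Taking $\Eo_\theta c$ as local parameter
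turns $c$ into an unbiased estimator which attains the bound.

\section{Discussion}

The question left open in \cite{N04} is settled under the assumptions (R1) and (R2).
With three or more parameters, optimality of the bound is equivalent to the escort
condition, up to the sign of $Z$, on every simply connected domain. With two parameters
the equivalence fails, even for real analytic families. The third parameter is what makes
three sheets of different types meet. The representation (\ref{family}) which follows from
the escort condition is in general local, and says nothing at the critical points of $y_x$.

For equality in the matrix form of the bound, the dimension conditions of Proposition
\ref{rigid} cannot be relaxed. Example 4 shows that dimension two is not enough when
$a\in V$. Example 3 shows, for every $n\ge2$, that dimension one is not enough even when
$a\notin V$. For the estimator of first and second moments on a domain of $\Ro^d$, the
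converse therefore holds exactly when $d\ge2$.

Two questions about the matrix form remain open here. Theorem \ref{invariant} assumes that
$a$, $C$ and $H$ are of class $C^1$, which Theorem \ref{main} does not, and it is not
decided whether this assumption can be removed. Also, the curves, surfaces and finite sets
which actually carry a counterexample have not been classified.

\end{document}
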